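\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hol}{\mathtt C^{\beta}}
\newcommand{\data}{\mathbf y^n,\mathbf x^n}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Ga}{Ga}
\DeclareMathOperator{\dist}{dist}

\title[Concentration rates for mixtures of Gaussians]{A short proof of
posterior concentration rates for mixtures of Gaussians under a moment
assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Naulet and Rousseau bounded the posterior concentration rates of location,
location-scale and hybrid mixtures of Gaussians in regression with a heavy
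tailed design. We prove their theorem by one short argument common to the three
priors. The regression function is cut into pieces of bounded length, and each
piece is approximated at a single scale from its values on a grid. A count of
the faces of a line arrangement then turns prior mass into posterior
concentration, whatever the prior on locations and scales. The argument needs
fewer assumptions than the original one, and it gives polynomially faster rates
when the design has few moments.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Mixtures of Gaussian kernels are a standard way of putting a prior on a smooth
curve. In density estimation, their posterior concentration rates were obtained
by \citet{GV2001}, \citet{KRV2010} and \citet{STG2013}, among others, under
light tail assumptions. In regression, kernel mixtures were considered by
\citet{JZ2010}, \citet{WCT2011} and \citet{NB2015}.

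The effect of heavy tails was examined by \citet{NR2016} in the model
\begin{equation}
\label{eq:model}
Y_i=f(X_i)+s\xi_i,\qquad X_i\sim Q_0,\quad \xi_i\sim N(0,1),\qquad i=1,\dots,n,
\end{equation}
where all the $X_i$ and $\xi_i$ are independent and $s>0$ is known. The true
function $f_0$ is integrable and $\beta$-H\"older, and $Q_0$ is only required to
have a moment of some order $p>0$. Their main result, Theorem~1 of that paper,
gives rates for three symmetric Gamma mixture priors. The work was published as
\citet{NR2017}; our comparisons are with the preprint. We know of no proof other
than theirs.

That proof smooths $f_0$ with a band-limited kernel and deconvolves it with a
kernel dual to the Gaussian. It then builds two approximations, one at a single
scale and one by a recursive decomposition in frequency. Each has its own
truncation analysis, with separate bounds in the bulk and in the tails of the
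design. Two sieves are needed, and the mass of their complements is estimated
for each prior.

We replace these steps by the following two observations.
\begin{itemize}
\item It is enough to approximate $f_0(x)$ with an error proportional to
$(1+|x|)^{p/2}$. After a partition of unity, this is a question about one
compactly supported function at one scale, which a Riemann sum answers
(Lemma~\ref{lem:local}). The design then enters only through the law of large
numbers.
\item Evaluated at $n$ points and rounded, the Gaussian kernels of \emph{all}
locations and scales give only polynomially many vectors. So neither locations
nor scales have to be truncated, and a lower bound on prior mass is the only
thing to check (Theorem~\ref{thm:mass}).
\end{itemize}
The resulting rates are compared with the earlier ones in Table~\ref{tab:rates}.

\begin{table}[htb]
\centering
\caption{Values of $D$ for which the squared rate is $n^{-2\beta/(2\beta+D)}$,
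up to a power of $\log n$. Smaller values are better.}
\label{tab:rates}
\begin{tabular}{lcc}
\toprule
 & \citet{NR2016} & Theorem~\ref{thm:main}\\
\midrule
Location & $1+\left(\beta\wedge\dfrac{2\beta}{p}\right)$
 & $1+\dfrac{2\beta}{p+2}$\\[3ex]
Location-scale & $2\vee\left((\beta+2)\wedge\Big(1+\dfrac{2\beta}{p}\Big)\right)$
 & $2\vee\dfrac{2\beta+4}{p+2}$\\[3ex]
Hybrid & $1\vee\left((\beta+1)\wedge\dfrac{2\beta}{p}\right)$
 & $1\vee\dfrac{2\beta+2}{p+2}$\\[1.5ex]
\bottomrule
\end{tabular}
\end{table}

Several ingredients are borrowed. Using wider kernels in the tails and dropping
small coefficients are both ideas of \citet{NR2016}. Lemma~\ref{lem:local} is a
thresholded form of the Gaussian quasi-interpolation of \citet{MS1996}, and
raising the order by combining translates of a kernel is classical, see
\citet{SW1997}. Lemma~\ref{lem:ball} is a Gamma process counterpart of
\citet[Lemma~6.1]{GGV2000}. In the proof of Theorem~\ref{thm:mass}, the
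denominator of the posterior is handled as in \citet{GGV2000} and
\citet{GV2007}, and the stick-breaking sieve comes from \citet{STG2013}. The
counting is a Vapnik--Chervonenkis argument, of the kind applied to kernels by
\citet{NP1987}. None of these results is used without proof. Apart from textbook
facts, we rely only on the representation \eqref{eq:stick} of the Gamma process.

Section~\ref{sec:results} describes the priors and states the theorems.
Section~\ref{sec:approx} constructs the approximation, and
Sections~\ref{sec:main} and~\ref{sec:mass} complete the proofs. The appendix,
which the proofs do not use, deals with a misprint in the original statement.

\subsection{Notations}

We write $\varphi(x):=e^{-x^2/2}$ and
$\varphi_{\sigma,\mu}(x):=\varphi((x-\mu)/\sigma)$. Given $\beta>0$, let $m$ be
the integer with $m<\beta\le m+1$. The space $\Hol$ consists of the $m$ times
differentiable functions on $\R$ with
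\[
\|g\|_{\Hol}:=\max_{j\le m}\|g^{(j)}\|_\infty
+\sup_{x\ne y}\frac{|g^{(m)}(x)-g^{(m)}(y)|}{|x-y|^{\beta-m}}<\infty .
\]
The posterior is $\Pi(\cdot\mid\data)$, and
$d_n(f,g)^2:=n^{-1}\sum_{i\le n}|f(X_i)-g(X_i)|^2$. The symbol $o_p(1)$ refers
to the law of the data under $f_0$. Lebesgue measure is $\Leb$, the Euclidean
norm is $|\cdot|$, and $\Ga(a)$ is the Gamma distribution with shape $a$ and
scale $1$. Minimum and maximum are $\wedge$ and $\vee$. The constants $c,C>0$,
and those implied by $\lesssim$ and $\asymp$, may change from line to line and
never depend on $n$.

\section{Convergence rates for symmetric Gamma mixtures}
\label{sec:results}

\subsection{The priors}
\label{sec:priors}

A Gamma process with finite base measure $\nu$ is a random measure $W$ which
takes independent values on disjoint sets, with $W(A)\sim\Ga(\nu(A))$. A sum of
independent Gamma processes is thus a Gamma process, and the base measures add
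up. By \citet{F1973} and \citet{S1994}, if $\nu$ has total mass $a>0$, then $W$
can be realized as
\begin{equation}
\label{eq:stick}
W=\sum_{j\ge1}w_j\delta_{\theta_j},\qquad w_j=TV_j\prod_{i<j}(1-V_i),
\end{equation}
where $T\sim\Ga(a)$, $V_j\sim\mathrm{Beta}(1,a)$ and $\theta_j\sim\nu/a$ are all
independent. A symmetric Gamma process is the difference of two independent
Gamma processes with the same base measure.

The three priors have a common form. Fix $\overline\alpha>0$ and a probability
measure $G_\mu$ on $\R$. Draw a probability measure $P_\sigma$ on $(0,\infty)$
from some law $\Pi_\sigma$, and then a symmetric Gamma process $M$ with base
measure $\overline\alpha P_\sigma\times G_\mu$. The prior $\Pi$ is the law of
$f=\int\varphi_{\sigma,\mu}\,dM(\sigma,\mu)$. It is convenient to treat the sign
as a third coordinate. For $\theta=(\pm1,\sigma,\mu)$ put
$\phi_\theta:=\pm\varphi_{\sigma,\mu}$. Then, given $P_\sigma$,
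\begin{equation}
\label{eq:prior}
f=\int\phi_\theta\,dW(\theta),
\end{equation}
where $W$ is a Gamma process with base measure
$\nu:=\overline\alpha(\delta_{-1}+\delta_1)\times P_\sigma\times G_\mu$, of total
mass $a=2\overline\alpha$. We assume that, for some $b_1,b_2>0$,
\begin{equation}
\label{eq:Gmu}
G_\mu[x-u,x+u]\gtrsim u^{b_1}(1+|x|)^{-b_2},\qquad x\in\R,\quad 0<u<1 .
\end{equation}

\subsubsection{Location mixtures}
Here $P_\sigma=\delta_\sigma$ with $\sigma\sim G_\sigma$, where for some
$a_1,b_3>0$
\begin{equation}
\label{eq:Gsigma}
G_\sigma[y,y(1+u)]\gtrsim u^{b_3}e^{-a_1/y},\qquad 0<y\le1,\quad 0<u<1 .
\end{equation}

\subsubsection{Location-scale mixtures}
Here $P_\sigma=G_\sigma$ is not random, and it satisfies \eqref{eq:Gsigma}.

\subsubsection{Hybrid mixtures}
Here, for each $r\ge1$, there are $a_2>0$ and $b_4\ge0$ such that for all large
integers $J$
\begin{equation}
\label{eq:hybrid}
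\Pi_\sigma\Big(P_\sigma[2^{-j},2^{-j}(1+2^{-Jr})]\ge2^{-J}
\text{ for }0\le j\le J\Big)\gtrsim\exp(-a_2J^{b_4}2^J).
\end{equation}

These conditions are implied by those of \citet{NR2016}, who also impose
exponential bounds on both tails of the scale distribution. We do not need such
bounds, so that $G_\sigma$ may for instance be inverse-Gamma.

\subsection{Posterior concentration rates}

\begin{theorem}
\label{thm:main}
In the model \eqref{eq:model}, let $f_0\in L^1\cap\Hol$ and
$\int|x|^p\,dQ_0(x)<\infty$, with $\beta,p>0$. Set
\[
D:=1+\frac{2\beta}{p+2},\qquad D:=2\vee\frac{2\beta+4}{p+2},\qquad
D:=1\vee\frac{2\beta+2}{p+2}
\]
for the location, location-scale and hybrid prior respectively. Then
\[
\Pi\Big(d_n(f,f_0)^2>n^{-2\beta/(2\beta+D)}(\log n)^t\;\Big|\;\data\Big)=o_p(1).
\]
One can take $t=4$ for the first two priors. For the hybrid prior one can take
$t=4+b_4$, with $b_4$ given by \eqref{eq:hybrid} for $r=3(2\beta+D)$.
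\end{theorem}

Theorem~1 of \citet{NR2016} makes the same assertion with the other column of
Table~\ref{tab:rates}, and with an unspecified constant and power of $\log n$.
(In their proof too, the hybrid power depends on the exponent of $J$ in
\eqref{eq:hybrid}.) Our $D$ is never larger than theirs. For location mixtures
this is because $p+2>p\vee2$. For hybrid mixtures, $(2\beta+2)/(p+2)$ is less
than $\beta+1$ and lies between $1$ and $2\beta/p$. Passing from hybrid to
location-scale mixtures adds exactly $1$ to their value and at most $1$ to ours.
The improvement is strict for all $p$ in the location case, and for $p<2\beta$
in the other two.

The first location-scale bound in their statement is printed with the range
$0<p\le2$. The range derived in their Section~4.2.1 is $0<p\le2\beta$, which
complements their second case, and Table~\ref{tab:rates} follows it.
Appendix~\ref{app} shows that the printed bound is false for $2\beta<p\le2$, so
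nothing is lost by this reading.

Theorem~\ref{thm:main} will be deduced from the following criterion, which makes
no assumption on $\Pi_\sigma$, $G_\mu$ or the design.

\begin{theorem}
\label{thm:mass}
Let $\Pi$ be any prior of the form \eqref{eq:prior}, and let the covariates be
any deterministic sequence $x_1,x_2,\dots$ Suppose that $\rho_n=o(n)$ and that,
for large $n$, $\rho_n\ge\log n$ and
\begin{equation}
\label{eq:mass}
\Pi\big(nd_n(f,f_0)^2\le s^2\rho_n\big)\ge e^{-\rho_n}.
\end{equation}
Then $\Pi(nd_n(f,f_0)^2>C\rho_n\log n\mid\data)=o_p(1)$ for a constant $C$
depending only on $s$ and $\overline\alpha$.
\end{theorem}

\section{Approximation theory}
\label{sec:approx}

\subsection{Approximation at a single scale}

\begin{lemma}
\label{lem:local}
Let $g$ vanish outside $[-1,1]$, with $\|g\|_{\Hol}\le B$. Let $0<\sigma\le1$
and $\delta\ge\sigma^\beta$. There is a sum $S=\sum_iu_i\varphi_{\sigma,\mu_i}$
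of at most
\[
C\sigma^{-1}\sqrt{1+\log(1/\sigma)}\;\Leb\{|g|>\delta\}
\]
terms, with $|u_i|,|\mu_i|\le C$, such that $|S(x)-g(x)|\le C\delta e^{-|x|}$
for all $x\in\R$. The constant $C$ depends only on $\beta$ and $B$.
\end{lemma}

\begin{proof}
Convolution with $\varphi$ preserves the degree of a polynomial. Hence a
polynomial $Q$ of degree at most $m$ is determined by the $m+1$ numbers
$\int Q(z)\varphi(z-j)\,dz$, $0\le j\le m$, and $Q(0)$ is a fixed linear
combination of them. This gives a kernel $K(z)=\sum_{j=0}^mc_j\varphi(z-j)$ with
$\int QK=Q(0)$ for all such $Q$.

Put $h:=(1+\beta\log(1/\sigma))^{-1/2}$ and $E:=\{|g|>\delta\}$. A uniformly
shifted copy of the grid $h\sigma\Z$ has on average $\Leb(E)/(h\sigma)$ points
in $E$. Choose a copy $\mathcal G$ with at most that many, and set
\[
S(x):=h\sum_{y\in\mathcal G\cap E}g(y)K\Big(\frac{y-x}{\sigma}\Big).
\]
This sum has the required form and number of terms.

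Fix $x$. The set $\mathcal Z:=(\mathcal G-x)/\sigma$ is a translate of $h\Z$.
With the Taylor polynomial $Q(z):=\sum_{j\le m}g^{(j)}(x)(\sigma z)^j/j!$, we
have
\begin{equation}
\label{eq:split}
S(x)-g(x)=\Big[h\sum_{z\in\mathcal Z}Q(z)K(z)-\int QK\Big]
+h\sum_{z\in\mathcal Z}\big[(g\mathbf 1_E)(x+\sigma z)-Q(z)\big]K(z).
\end{equation}
The coefficients of $Q$ are bounded by $B$, so the Fourier transform
$\int Q(z)K(z)e^{-i\omega z}\,dz$ is $O(e^{-\omega^2/4})$. By Poisson summation,
the first term of \eqref{eq:split} is at most a constant times
\[
\sum_{j\ne0}e^{-\pi^2j^2/h^2}\lesssim e^{-1/h^2}\le\sigma^\beta\le\delta .
\]
It vanishes for $|x|>1$, since then $Q=0$. So it is $O(\delta e^{-|x|})$.

In the second term, the bracket is at most $\delta+B|\sigma z|^\beta$ in
absolute value, by Taylor's formula. It vanishes if $|x|>1+|z|$, since both $x$
and $x+\sigma z$ are then outside $[-1,1]$. It is therefore
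$O(\delta e^{2|z|-|x|})$. Finally,
$h\sum_{z\in\mathcal Z}e^{2|z|}|K(z)|\lesssim h\sum_{z\in\mathcal Z}e^{-|z|}
\lesssim1$, because $h\le1$.
\end{proof}

\subsection{Construction of the approximation}

Fix one of the three priors, with its value of $D$. Let $J$ be the largest
integer with $2^J\le n^{1/(2\beta+D)}$, and put $\tau:=2^{-J}$. Thus
\begin{equation}
\label{eq:tau}
\tau\ge1/n,\qquad n\tau^{2\beta}\asymp\tau^{-D}\asymp n^{D/(2\beta+D)}.
\end{equation}

\begin{proposition}
\label{pro:approx}
For large $n$ there is a sum $f^*=\sum_{i=1}^Nu_i\varphi_{\sigma_i,\mu_i}$, with
$|u_i|\le C$, $|\mu_i|\le n^C$ and $\sigma_i\in\{1,2^{-1},\dots,2^{-J}\}$, such
that
\[
N\lesssim\tau^{-D}(\log n)^{3/2},\qquad
|f^*(x)-f_0(x)|\lesssim\tau^\beta(1+|x|)^{p/2}\quad\text{for all }x\in\R .
\]
In the location case, all the $\sigma_i$ equal $\tau$. In the location-scale
case, $\sum_i\sigma_i^{-1}\lesssim\tau^{-D}(\log n)^{3/2}$.
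\end{proposition}

\begin{proof}
Take a smooth $\psi\ge0$, supported in $[-1,1]$, with
$\sum_{l\in\Z}\psi(\cdot-l)=1$, and let $g_l:=\psi\,f_0(\cdot+l)$. Then
$f_0=\sum_lg_l(\cdot-l)$ and $\sum_l\|g_l\|_1=\|f_0\|_1$, and the norms
$\|g_l\|_{\Hol}$ have a common bound $B$. Put
\[
\delta_l:=\tau^\beta(1+|l|)^{p/2},\qquad\lambda_l:=\Leb\{|g_l|>\delta_l\}.
\]
In the location case let $\tau_l:=\tau$. Otherwise let $\tau_l$ be the largest
of $1,2^{-1},\dots,2^{-J}$ with $\tau_l^\beta\le\delta_l$. Let $S_l$ be given by
Lemma~\ref{lem:local} for $(g_l,\tau_l,\delta_l)$, and set
$f^*:=\sum_lS_l(\cdot-l)$. The sum $S_l$ is empty unless $\lambda_l>0$, which
forces $\delta_l<B$ and so $|l|\le n^C$. Since $1+|l|\le(1+|x|)(1+|x-l|)$,
\[
|f^*(x)-f_0(x)|\lesssim\sum_l\delta_le^{-|x-l|}\lesssim\tau^\beta(1+|x|)^{p/2}.
\]

It remains to count the terms. Let $R:=\tau^{-2\beta/(p+2)}$. We always have
$\lambda_l\le2$. If $1+|l|>R$, then $\delta_l>1/R$, and Markov's inequality
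gives $\lambda_l\le R\|g_l\|_1$. Hence, for any fixed $b\ge0$,
\begin{equation}
\label{eq:count}
\sum_l\frac{\lambda_l}{(1+|l|)^b}
\le\sum_{1+|l|\le R}\frac{2}{(1+|l|)^b}+R^{1-b}\|f_0\|_1
\lesssim(1\vee R^{1-b})\log n .
\end{equation}
By Lemma~\ref{lem:local},
\[
N\lesssim\sqrt{\log n}\sum_l\lambda_l\tau_l^{-1},\qquad
N\le\sum_i\sigma_i^{-1}\lesssim\sqrt{\log n}\sum_l\lambda_l\tau_l^{-2}.
\]
In the location case we use \eqref{eq:count} with $b=0$, and note that
$R/\tau=\tau^{-D}$. In the other cases, $\lambda_l>0$ implies
$\tau_l\ge\frac12(1\wedge\delta_l^{1/\beta})\gtrsim\tau(1+|l|)^{p/(2\beta)}$.
Then \eqref{eq:count} with $b=\kappa p/(2\beta)$ gives, for $\kappa\in\{1,2\}$,
\[
\sum_l\lambda_l\tau_l^{-\kappa}\lesssim
\big(\tau^{-\kappa}\vee\tau^{-(2\beta+2\kappa)/(p+2)}\big)\log n .
\]
The right side is $\tau^{-D}\log n$, with $\kappa=1$ in the hybrid case and
$\kappa=2$ in the location-scale case.
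\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

\subsection{Prior mass around a finite mixture}

Let $f^*$ be as in Proposition~\ref{pro:approx}, and put
$U_i:=[\sigma_i,\sigma_i(1+n^{-2})]$. We take $n$ large, so that in particular
$n\ge N\vee\overline\alpha$.

\begin{lemma}
\label{lem:ball}
There is a constant $C$ such that, for every $P_\sigma$,
\[
\Pi\big(\|f-f^*\|_\infty\le C/n\mid P_\sigma\big)\ge
n^{-C(N+1)}\prod_{i=1}^NP_\sigma(U_i).
\]
\end{lemma}

\begin{proof}
We may assume that all the $P_\sigma(U_i)$ are positive. Write $u_i=e_i|u_i|$
with $e_i=\pm1$, and let
$A_i:=\{e_i\}\times U_i\times[\mu_i-n^{-3},\mu_i+n^{-3}]$. The derivatives of
$\varphi_{\sigma,\mu}(x)$ in $\sigma$ and $\mu$ are bounded by $1/\sigma$, and
$\sigma_i\ge1/n$. So
$\|\phi_\theta-e_i\varphi_{\sigma_i,\mu_i}\|_\infty\le2n^{-2}$ for
$\theta\in A_i$.

The sets $A_i$ may overlap, so we split the base measure. Let
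$\nu_i:=n^{-1}\nu|_{A_i}$ and $\nu_0:=\nu-\sum_{i=1}^N\nu_i\ge0$. Realize $W$ as
a sum of independent Gamma processes with base measures $\nu_0,\dots,\nu_N$, and
call their total masses $T_0,\dots,T_N$. On the event
\[
T_0\le n^{-2},\qquad |u_i|\le T_i\le|u_i|+n^{-2}\quad(1\le i\le N),
\]
we have $\|f-f^*\|_\infty\le T_0+\sum_{i=1}^N(2n^{-2}T_i+n^{-2})\le C/n$.

The variable $T_0$ is stochastically smaller than $\Ga(a)$, so
$\Pr(T_0\le n^{-2})\gtrsim n^{-2a}$. For $i\ge1$ we have $T_i\sim\Ga(\alpha_i)$
with $\alpha_i=\nu(A_i)/n\le1$, and $\alpha_i\ge n^{-C}P_\sigma(U_i)$ by
\eqref{eq:Gmu}. The density
$\alpha_iu^{\alpha_i-1}e^{-u}/\Gamma(1+\alpha_i)$ of $T_i$ is at least
$c\alpha_i$ on $(0,C]$. So the condition on $T_i$ has probability at least
$c\alpha_in^{-2}$. Multiplying these bounds proves the lemma.
\end{proof}

\subsection{The three priors}

We now bound $\pi_n:=\int\prod_{i\le N}P_\sigma(U_i)\,d\Pi_\sigma(P_\sigma)$ from
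below.
\begin{itemize}
\item \emph{Location.} All the $U_i$ equal $[\tau,\tau(1+n^{-2})]$ and
$P_\sigma$ is a point mass, so $\pi_n\ge n^{-C}e^{-a_1/\tau}$ by
\eqref{eq:Gsigma}.
\item \emph{Location-scale.} By \eqref{eq:Gsigma},
$\pi_n=\prod_iG_\sigma(U_i)\ge n^{-CN}\exp(-a_1\sum_i\sigma_i^{-1})$.
\item \emph{Hybrid.} For $r=3(2\beta+D)$ and large $n$ we have
$2^{-Jr}\le n^{-2}$. On the event in \eqref{eq:hybrid}, each $P_\sigma(U_i)$ is
then at least $\tau\ge1/n$. So $\pi_n\gtrsim n^{-N}\exp(-a_2J^{b_4}/\tau)$.
\end{itemize}
Recall that $D\ge1$ and $J\lesssim\log n$. In each case
Proposition~\ref{pro:approx} and Lemma~\ref{lem:ball} give, for a large enough
constant $C_1$,
\[
\Pi(\|f-f^*\|_\infty\le C/n)\ge e^{-\rho_n},\qquad
\rho_n:=C_1\tau^{-D}(\log n)^{t-3/2}.
\]

By the law of large numbers, almost every design sequence satisfies
$\sum_{i\le n}(1+|X_i|)^p=O(n)$. Fix such a sequence. If
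$\|f-f^*\|_\infty\le C/n$, then by Proposition~\ref{pro:approx} and
\eqref{eq:tau},
\[
nd_n(f,f_0)^2\lesssim\frac1n+\tau^{2\beta}\sum_{i\le n}(1+|X_i|)^p
=O(\tau^{-D})=o(\rho_n).
\]
So \eqref{eq:mass} holds for large $n$. Since
$\rho_n(\log n)/n=o(n^{-2\beta/(2\beta+D)}(\log n)^t)$, Theorem~\ref{thm:mass}
gives the conclusion conditionally on the design. Dominated convergence removes
the conditioning.\qed

\section{Proof of Theorem \ref{thm:mass}}
\label{sec:mass}

We regard the prior and the posterior as laws of $P_\sigma$ and of the variables
in \eqref{eq:stick}. Let $v=v(f):=s^{-1}(f(x_i)-f_0(x_i))_{i\le n}$, so that
$nd_n(f,f_0)^2=s^2|v|^2$. With $\xi:=(\xi_1,\dots,\xi_n)$, Bayes' formula reads
\[
\Pi(A\mid\data)=\frac{\int_AL\,d\Pi}{\int L\,d\Pi},\qquad
L:=\exp\big(\langle\xi,v\rangle-|v|^2/2\big).
\]

\subsection{The denominator}
Let $\bar v$ be the prior mean of $v$ given $|v|^2\le\rho_n$. The centred normal
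variable $\langle\xi,\bar v\rangle$ has variance at most $\rho_n$. By
\eqref{eq:mass} and Jensen's inequality, with probability tending to one,
\begin{equation}
\label{eq:denom}
\int L\,d\Pi\ge\exp\big(-\rho_n+\langle\xi,\bar v\rangle-\rho_n/2\big)
\ge e^{-2\rho_n}.
\end{equation}
For each $f$, the variable $L$ has mean one. So by Fubini's theorem and Markov's
inequality, for sets $A_n$ that do not depend on $\xi$,
\begin{equation}
\label{eq:small}
\Pi(A_n)\le e^{-3\rho_n}\quad\Longrightarrow\quad\Pi(A_n\mid\data)=o_p(1).
\end{equation}

\subsection{Sieve construction}
Let $\mathcal F_{n,k}:=\{T\le n,\ \sum_{j>k}w_j\le1/n\}$. Markov's inequality,
applied to $e^{T/2}$ and to $\sum_{j>k}w_j=T\prod_{j\le k}(1-V_j)$, gives
\begin{equation}
\label{eq:sieve}
\Pi(\mathcal F_{n,k}^c)\le2^ae^{-n/2}+na\Big(\frac a{a+1}\Big)^k .
\end{equation}
Take $k:=\lceil C_2\rho_n\rceil$, with $C_2\ge1$ large in terms of $a$. For
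large $n$ we have $k\le n$, and \eqref{eq:small} applies to
$\mathcal F_{n,k}^c$.

Round each coordinate of $(\varphi_{\sigma,\mu}(x_i))_{i\le n}$ down to a
multiple of $n^{-2}$. The result depends only on which of the inequalities
\[
|x_i-\mu|\le\sigma\sqrt{2\log(n^2/j)},\qquad 1\le i\le n,\quad 1\le j\le n^2,
\]
are true. It is thus determined by the position of $(\sigma,\mu)$ relative to at
most $2n^3$ lines. These divide the plane into $O(n^6)$ regions, edges and
vertices, so there are $O(n^6)$ rounded vectors.

On $\mathcal F_{n,k}$, keep the first $k$ terms of
$f=\sum_jw_j\phi_{\theta_j}$, and round their kernels and their weights in this
way. Each $f(x_i)$ changes by at most $1/n+Tn^{-2}+kn^{-2}\le3/n$. There are
$O(n^9)$ possibilities for each signed term. Hence, for large $n$, there is a
deterministic set $\mathcal N\subset\R^n$ of at most $n^{10k}$ points such that,
on $\mathcal F_{n,k}$, some $v'\in\mathcal N$ has $|v-v'|\le3/(s\sqrt n)$.

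\subsection{The numerator}
Put $z:=\sqrt{22k\log n}$, so that $n^{10k}e^{-z^2/2}\to0$. By a union bound,
with probability tending to one, $\langle\xi,v'\rangle\le z|v'|$ for all
$v'\in\mathcal N$, and also $|\xi|\le2\sqrt n$. In that case, for large $n$ and
everywhere on $\mathcal F_{n,k}$,
\[
\langle\xi,v\rangle\le z|v|+(z+2\sqrt n)\frac3{s\sqrt n}\le z|v|+z^2 .
\]
If moreover $|v|\ge4z$, then $\log L\le z^2-|v|^2/4\le-3z^2\le-3\rho_n$. By
\eqref{eq:denom}, the posterior mass of $\mathcal F_{n,k}\cap\{|v|\ge4z\}$ is
therefore at most $e^{-\rho_n}$, with probability tending to one. Since
$16s^2z^2\le C\rho_n\log n$, the theorem follows.\qed

\appendix

\section{On the range of the location-scale bound}
\label{app}

For $2\beta<p\le2$, the statement printed in \citet{NR2016} would give the
location-scale prior a squared rate $n^{-q}$ with $q>\beta/(\beta+1)$. This
fails for an inverse-Gaussian $G_\sigma$, which is their own example of an
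admissible scale distribution, and for a design with all moments.

\begin{proposition}
Let $\beta<1$ and let $Q_0$ be uniform on $[0,1]$. Let $\Pi$ be a location-scale
prior with $G_\sigma(0,y]\lesssim e^{-c/y}$, as is the case when $G_\sigma$ is
inverse-Gaussian. For each $q>\beta/(\beta+1)$ there is $f_0\in L^1\cap\Hol$
such that $\Pi(d_n(f,f_0)^2\le n^{-q}\mid\data)=o_p(1)$.
\end{proposition}

\begin{proof}
Let $\gamma:=1/(2\beta+2)$, and choose $0<\eta<1/4$ with
$2\beta(\gamma+2\eta)<q$. Take an even integer $b\ge1+2/\eta$ with
$b^\beta\ge9$. Let $f_0$ vanish outside $[0,1]$, and on $[0,1]$ let it be the
Takagi-type function
\[
f_0(x):=\sum_{j\ge0}b^{-j\beta}\dist(b^jx,\Z).
\]
It is in $\Hol$ because
$\sum_jb^{-j\beta}(1\wedge b^j|x-y|)\lesssim|x-y|^\beta$. Put
$y_n:=n^{-\gamma-\eta}$, and choose an integer $j_n$ with
$\ell:=b^{-j_n}\asymp n^{-\gamma-2\eta}$.

By Section~\ref{sec:main} with $p=2$, \eqref{eq:mass} holds for almost every
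design with $\rho_n\asymp n^{2\gamma}(\log n)^{5/2}$. Among the first $n$ atoms
in \eqref{eq:stick}, call \emph{narrow} those of scale at most $y_n$. The prior
probability of having more than $n^\gamma$ narrow atoms is at most
$(nG_\sigma(0,y_n])^{n^\gamma}\le\exp(-cn^{2\gamma+\eta})$. By \eqref{eq:small}
and \eqref{eq:sieve}, we may restrict attention to mixtures in
$\mathcal F_{n,n}$ with at most $n^\gamma$ narrow atoms.

Cut $[0,1]$ into blocks of length $b\ell/2$. Discard those within distance
$y_n\log n$ of the centre of a narrow atom; their total length is $o(1)$. On a
remaining block, the narrow atoms and the atoms after the $n$th contribute
$O(1/n)$ to $f$. The sum of the other terms has $(b-1)$th derivative
$O(ny_n^{1-b})$. Since $n(\ell/y_n)^{b-1}\lesssim1/n$, the function $f$ is
within $O(1/n)$ of a polynomial of degree at most $b-2$ on the block. The terms
of $f_0$ with $j<j_n$ are affine there, and those with $j>j_n$ add up to at most
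$\ell^\beta/16$. So for large $n$ there is a polynomial $Q$ of degree at most
$b-2$ such that, on the block,
\[
\Big|\ell^{-\beta}\big(f_0(x)-f(x)\big)
-\big(\dist(x/\ell,\Z)-\tfrac14\big)+Q(x)\Big|\le\tfrac1{10}.
\]

Divide the block into cells of length $\ell/8$. On $b$ of them,
$\dist(x/\ell,\Z)-\frac14$ is alternately at most $-\frac18$ and at least
$\frac18$. If each of these contained a point with $|f-f_0|<\ell^\beta/40$, then
$Q$ would change sign $b-1$ times, which is impossible. So every remaining block
has a cell on which $|f-f_0|\ge\ell^\beta/40$. By Chernoff's bound, with
probability tending to one, each of the $8/\ell$ cells of $[0,1]$ holds at least
$n\ell/16$ design points. Then $d_n(f,f_0)^2\gtrsim\ell^{2\beta}$, and
$n^q\ell^{2\beta}\to\infty$.
\end{proof}

\end{document}
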